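# Removable singularities of the Yamabe flow: a short proof

Claude

*Autonomous unpublished manuscript*

We give a short proof of a theorem of Schulz: the complement of a closed $n$-dimensional submanifold in a closed Riemannian manifold of dimension $m\ge3$ carries an instantaneously complete Yamabe flow if $n>\frac{m-2}{2}$, whereas for $n\le\frac{m-2}{2}$ every Yamabe flow on the complement extends smoothly across the submanifold. Existence follows from an explicit local barrier and does not use the singular Yamabe problem. Removability follows from a single integral estimate, which needs no bound on the flow near the singularity and includes the borderline case.

## Contents

1. Introduction
2. Barriers
3. Removability

A. Appendix

# 1. Introduction

Let $(M,g_0)$ be a smooth Riemannian manifold. A *Yamabe flow* starting from $g_0$ is a smooth family $(g(t))_{t\in[0,T[}$ of metrics such that

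$$\tfrac{\partial}{\partial t}g(t)=-\mathrm R_{g(t)}\,g(t),\qquad g(0)=g_0, \tag{1}$$

where $\mathrm R$ stands for scalar curvature. The equation is due to Hamilton [5], who showed that it is uniquely solvable for a short time when $M$ is closed. If $g_0$ is incomplete, one may look for an *instantaneously complete* flow, meaning that $g(t)$ is complete whenever $t>0$. On surfaces, such a flow exists and is unique by the work of Giesen and Topping [4, 14]. In higher dimensions, Schulz [10] found that existence depends on the size of the set which is missing from the manifold.

## 1.1. Main result

**Theorem 1** (Schulz [10, Theorem 2])**.** *Let $(M,g_0)$ be a closed, connected Riemannian manifold of dimension $m\ge3$ and let $\emptyset\ne N\subset M$ be a closed submanifold of dimension $0\le n<m$.*

(i) *For $n>\frac{m-2}{2}$, there is an instantaneously complete Yamabe flow $(g(t))_{t\in[0,\infty[}$ on $M\setminus N$ starting from $g_0$.*

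(ii) *For $n\le\frac{m-2}{2}$, let $(g(t))_{t\in[0,T[}$ be any Yamabe flow on $M\setminus N$ starting from $g_0$, and let $(\tilde g(t))_{t\in[0,\tilde T[}$ be the maximal Yamabe flow on $M$ starting from $g_0$. Then $T\le\tilde T$, and $g(t)$ is the restriction of $\tilde g(t)$ for every $t\in[0,T[$. In particular, $g(t)$ is incomplete.*

*Remark.* Neither $N$ nor $M\setminus N$ has to be connected. Connectedness of $M$ is implicit in (i), since a round sphere disjoint from $N$ would vanish in finite time. In (ii) one may argue on each component of $M$, taking $\psi_j=1$ in Section 3 on components that miss $N$.

Our proof is self-contained apart from textbook elliptic and parabolic theory. The parabolic facts are stated in the appendix.

## 1.2. Comparison with earlier work

The proof of (ii) in [10] has three stages. The metric is first made scalar flat near $N$ by a variational argument. Next, every flow is shown to be bounded near $N$ by means of a complete background metric of positive scalar curvature, with a separate construction for $n=\frac{m-2}{2}$. Finally, bounded flows are compared in $L^1$.

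We dispense with the first two stages. The nonlinearity of the equation absorbs the cutoff error in the $L^1$ comparison, whether or not the flow is bounded. This mechanism is due to Herrero and Pierre [6], who used it for the fast diffusion equation on $\mathbb R^m$. The closest precedent is the work of Takahashi and Yamamoto [12, §2.2], who applied it to obtain uniqueness on $\mathbb R^m\setminus\{0\}$ without assumptions at the puncture; see also Fila and Macková [3]. Our observation is that, with the classical logarithmic cutoff, it reaches exactly the range $n\le\frac{m-2}{2}$. The condition on the cutoff functions is of the capacitary type known from the elliptic theory of Baras and Pierre [2].

For (i), the proof in [10] takes a complete metric of constant negative scalar curvature on $M\setminus N$ from Aviles and McOwen [1] and refers to the construction of flows on hyperbolic space in [11]. We use neither result. We add to the flow on the closed manifold $M$ a source concentrated near $N$, so that no boundary value problem has to be solved. The only singular barrier we need is local, and has the profile $\operatorname{dist}(\cdot,N)^{-\frac{m-2}{2}}$ familiar from Loewner and Nirenberg [9]. Three ingredients are adapted from [11] and proved again here: the local upper bound, the combination of a short-time with a long-time lower bound, and the regularity argument.

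## 1.3. Geometric lemmata

The symbols $\Delta$, $\nabla$, $|\cdot|$ and $d\mu$ refer to $g_0$, and $r$ is the $g_0$-distance from $N$. We set

$$\eta:=\frac{m-2}{4},\qquad K:=1+\max_M|\mathrm R_{g_0}|.$$

For a positive function $u$, the conformal transformation law of scalar curvature reads

$$Q(u):=-u\,\mathrm R_{ug_0}=\frac{m-1}{\eta}\,\frac{\Delta u^\eta}{u^\eta}-\mathrm R_{g_0}. \tag{2}$$

Integrating (1) in time shows that every Yamabe flow has the form $g(t)=u(\cdot,t)g_0$. Thus (1) is equivalent to $\partial_tu=Q(u)$ with $u(\cdot,0)=1$. We also record that, for any positive function $f$,

$$\frac{m-1}{\eta}\,\Delta f^{-2\eta}=(m-1)f^{-2\eta-2}\bigl(m|\nabla f|^2-2f\Delta f\bigr). \tag{3}$$

For small $\delta_0\in\,]0,1[$, the normal exponential map provides polar coordinates $(r,\xi)$ on $\{0<r\le\delta_0\}$, with $\xi$ in the unit normal bundle of $N$. In these coordinates $|\nabla r|=1$ and $d\mu=r^{m-n-1}\Theta\,dr\,d\xi$, where $\Theta$ is smooth and positive up to $r=0$. Since $\Delta r=\partial_r\log(r^{m-n-1}\Theta)$, we have

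$$r\Delta r=m-n-1+O(r),\qquad d\mu\le Cr^{m-n-1}\,dr\,d\xi. \tag{4}$$

The dimension of $N$ enters the proof only through the next two lemmata.

**Lemma 1.1.** *If $n>\frac{m-2}{2}$, then there is $\delta\in\,]0,\delta_0[$ such that $w:=(r^{-2\eta}-\delta^{-2\eta})^{1/\eta}$ satisfies $Q(w)\ge w$ in $\{0<r<\delta\}$.*

*Proof.* By (3) and (4),

$$\frac{m-1}{\eta}\Delta r^{-2\eta}-Kr^{-2\eta}=\bigl((m-1)(2n-m+2)+O(r)\bigr)\,r^{-2\eta-2}.$$

The integer $(m-1)(2n-m+2)$ is at least $2$. Hence the right-hand side is at least $r^{-2\eta-2}$ in $\{0<r<\delta\}$ if $\delta$ is small. Using $0<w^\eta<r^{-2\eta}$ twice, we obtain

$$w^\eta Q(w)\ge\frac{m-1}{\eta}\Delta r^{-2\eta}-Kr^{-2\eta}\ge r^{-2\eta-2}\ge w^{\eta+1}.\qquad\square$$

**Lemma 1.2.** *If $n\le\frac{m-2}{2}$, then there are $\psi_j\in\mathrm C_c^\infty(M\setminus N)$ with $0\le\psi_j\le1$ and $\psi_j\to1$ pointwise in $M\setminus N$ such that $E_j:=|\nabla\psi_j|^2+|\Delta\psi_j|$ satisfies*

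$$\lim_{j\to\infty}\int_ME_j^{\eta+1}\,d\mu=0.$$

*Proof.* Fix a smooth $\chi\colon\mathbb R\to[0,1]$ which equals $1$ on $]-\infty,1]$ and $0$ on $[2,\infty[$. For large $j$, let $\psi_j=\chi(-\frac1j\log r)$. Then $E_j$ vanishes outside $\{e^{-2j}\le r\le e^{-j}\}$, and $E_j\le Cj^{-1}r^{-2}$ by (4). The hypothesis is equivalent to $m-n\ge2\eta+2$, so

$$\int_ME_j^{\eta+1}\,d\mu\le\frac{C}{j^{\eta+1}}\int_{e^{-2j}}^{e^{-j}}s^{m-n-2\eta-2}\,\frac{ds}{s}\le\frac{C}{j^{\eta}}.\qquad\square$$

# 2. Barriers

## 2.1. The flow with a source

Given $0\le V\in\mathrm C^\infty(M)$, let $u>0$ be the maximal solution of

$$\begin{cases}\partial_tu=Q(u)+V&\text{in }M\times[0,T[,\\ u=1&\text{on }M\times\{0\},\end{cases} \tag{5}$$

provided by Lemma A.1. It defines a Yamabe flow on every open set where $V$ vanishes. All our pointwise estimates come from the following maximum principle.

**Lemma 2.1.** *Let $\Omega\subset M$ be open, let $0<w\in\mathrm C^\infty(\Omega)$ and $\kappa,b\in\mathbb R$, and set $f=\frac uw-\kappa t$. Suppose that*

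- *$Q(w)+V\ge\kappa w$ in $\Omega$,*
- *$f\ge b$ on $\Omega\times\{0\}$, and $\liminf f\ge b$ at each point of $\partial\Omega\times[0,T[$.*

*Then $f\ge b$ in $\Omega\times[0,T[$. The same holds with all inequalities in the two hypotheses and the conclusion reversed, and $\limsup$ in place of $\liminf$.*

*Proof.* Suppose that $f<b$ somewhere at time $t_1$. For small $\varepsilon>0$, the infimum of $f+\varepsilon t$ over $\Omega\times[0,t_1]$ is less than $b$. It is therefore attained at a point $(x,t)$ with $x\in\Omega$ and $t>0$, where $\partial_tf\le-\varepsilon$.

Let $\lambda=u(x,t)/w(x)$. The function $u(\cdot,t)^\eta-(\lambda w)^\eta$ is nonnegative in $\Omega$ and vanishes at $x$. By (2), we have $Q(u)\ge Q(\lambda w)=Q(w)$ at $(x,t)$. Hence $\partial_tf\ge\frac{Q(w)+V}{w}-\kappa\ge0$ there, a contradiction. The reversed statement is proved in the same way. □

**Lemma 2.2.** *The maximal solution of (5) has the following properties.*

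(a) $1-Kt\le u\le1+(K+\max V)t$.

(b) *If $\psi\colon M\to[0,1]$ is smooth and $V\psi=0$, then $\psi^2u\le1+\kappa t$, where $\kappa$ depends only on $\psi$ and $g_0$.*

(c) *Let $\emptyset\neq B\subset M$ be open and $b\in\,]0,1]$. If $u\ge b$ in $B\times[0,T[$, then $T=\infty$ and $u\ge cb$ in $M\times[0,\infty[$, where $c>0$ depends only on $B$ and $g_0$.*

*Proof.* (a) Apply both versions of Lemma 2.1 with $\Omega=M$ and $w=1$.

(b) In $\Omega=\{\psi>0\}$ we have $V=0$ and, by (3),

$$\psi^2Q(\psi^{-2})=(m-1)\bigl(m|\nabla\psi|^2-2\psi\Delta\psi\bigr)-\mathrm R_{g_0}\psi^2\le\kappa$$

for some $\kappa\ge0$. Apply the reversed version of Lemma 2.1 with $w=\psi^{-2}$ and $b=1$.

(c) Choose $0\le\zeta\in\mathrm C_c^\infty(B)$, not identically zero. As $K>0$, the linear equation

$$-\tfrac{m-1}{\eta}\Delta\phi+K\phi=\zeta$$

has a smooth solution on $M$. It is positive by the strong maximum principle, because $M$ is connected. Rescale $\zeta$ so that $\max\phi=1$, and let $w=\phi^{1/\eta}$.

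In $\Omega=M\setminus\operatorname{supp}\zeta$ we have $Q(w)=K-\mathrm R_{g_0}>0$. Moreover, $u/w\ge b$ at time $0$ and on $\operatorname{supp}\zeta\times[0,T[$. Lemma 2.1 with $\kappa=0$ yields $u\ge bw\ge b\min w$ in $M\times[0,T[$. Together with the upper bound in (a), this forces $T=\infty$ by Lemma A.1 (c). □

## 2.2. High-dimensional singularities

*Proof of Theorem 1* (i)*.* Let $\delta$ and $w$ be as in Lemma 1.1 and let $\Omega=\{r<\delta\}$. For each large $j$, choose a positive function $w_j\in\mathrm C^\infty(\Omega)$ which agrees with $w$ where $r\ge\frac1j$. Then choose $0\le V_j\in\mathrm C^\infty(M)$, supported in $\{r\le\frac2j\}$, with $V_j\ge w_j-Q(w_j)$ on the compact set $\{r\le\frac1j\}$. By Lemma 1.1,

$$Q(w_j)+V_j\ge w_j\quad\text{in }\Omega.$$

Let $u_j$ be the maximal solution of (5) with source $V_j$. Since $w_j$ tends to zero at $\partial\Omega$, Lemma 2.1 applies with $\kappa=1$ and $b=0$. It gives

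$$u_j\ge t\,w_j\quad\text{in }\Omega. \tag{6}$$

Fix a nonempty open set $B$ with closure in $\Omega\setminus N$, and let $\beta=\inf_Bw>0$. For large $j$, estimate (6) and Lemma 2.2 (a) imply

$$u_j\ge\max\{\beta t,\,1-Kt\}\ge\frac{\beta}{\beta+K}\quad\text{in }B.$$

By Lemma 2.2 (c), these $u_j$ exist for all time and share a positive lower bound on $M\times[0,\infty[$.

Every $\psi\in\mathrm C_c^\infty(M\setminus N)$ satisfies $V_j\psi=0$ for large $j$. Lemma 2.2 (b) therefore bounds the sequence $(u_j)$ from above on each compact subset of $(M\setminus N)\times[0,\infty[$. By Lemma A.1 (b) and the Arzelà–Ascoli theorem, a subsequence converges smoothly on these compact sets. The limit $u$ is positive and solves $\partial_tu=Q(u)$ with $u(\cdot,0)=1$. Thus $g(t)=u(\cdot,t)g_0$ is a Yamabe flow on $M\setminus N$ for all $t\geq0$.

Passing to the limit in (6), we find $c>0$ such that

$$g(t)\ge t\,w\,g_0\ge ct\,r^{-2}g_0\quad\text{in }\{0<r\le\tfrac\delta2\}.$$

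For $t>0$, the function $\log\min\{r,\frac\delta2\}$ is therefore bounded along every curve of finite $g(t)$-length. Such a curve stays in a compact subset of $M\setminus N$, so $g(t)$ is complete. □

# 3. Removability

We use Kato's inequality [7]: for $y\in\mathrm C^2(M\setminus N)$ and $0\le\varphi\in\mathrm C_c^2(M\setminus N)$,

$$\int_M\varphi\operatorname{sgn}(y)\,\Delta y\,d\mu\le\int_M|y|\,\Delta\varphi\,d\mu. \tag{7}$$

To prove it, test the pointwise inequality $\frac{y}{\sqrt{y^2+\varepsilon}}\Delta y\le\Delta\sqrt{y^2+\varepsilon}$ with $\varphi$ and let $\varepsilon\searrow0$.

*Proof of Theorem 1* (ii)*.* Write $g(t)=u(\cdot,t)g_0$ and $\tilde g(t)=\tilde u(\cdot,t)g_0$, and fix $0<S<\min\{T,\tilde T\}$. Below, $C$ denotes constants depending only on $m$, $K$ and $\min_{M\times[0,S]}\tilde u>0$. On $(M\setminus N)\times[0,S]$, the differences

$$y:=u^\eta-\tilde u^\eta,\qquad z:=u^{\eta+1}-\tilde u^{\eta+1}$$

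have the same sign. By (2), they satisfy

$$\frac{\partial_tz}{\eta+1}=\frac{m-1}{\eta}\Delta y-\mathrm R_{g_0}\,y,\qquad z(\cdot,0)=0. \tag{8}$$

Since $b^{\eta+1}-a^{\eta+1}\ge b(b^\eta-a^\eta)$ for $0<a\le b$, we have $|z|\ge\max\{u,\tilde u\}\,|y|$. The maximum is at least $\tilde u$ and at least $|y|^{1/\eta}$. Hence

$$|y|\le C|z|,\qquad|y|^{1+\frac1\eta}\le|z|. \tag{9}$$

Let $\psi_j$ and $E_j$ be as in Lemma 1.2. The function $\varphi_j:=\psi_j^{2\eta+2}$ belongs to $\mathrm C_c^2(M\setminus N)$ and satisfies

$$\Delta\varphi_j=(2\eta+2)\,\psi_j^{2\eta}\bigl(\psi_j\Delta\psi_j+(2\eta+1)|\nabla\psi_j|^2\bigr)\le C\psi_j^{2\eta}E_j.$$

Young's inequality with the conjugate exponents $1+\frac1\eta$ and $\eta+1$, followed by (9), gives the key estimate

$$|y|\,\Delta\varphi_j\le C\bigl(|y|^{1+\frac1\eta}\varphi_j+E_j^{\eta+1}\bigr)\le C\bigl(|z|\varphi_j+E_j^{\eta+1}\bigr). \tag{10}$$

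Now consider $J_j(t):=\int_M|z(\cdot,t)|\,\varphi_j\,d\mu$. At each point of $M\setminus N$ we have $|z(\cdot,t)|=\int_0^t\operatorname{sgn}(y)\,\partial_sz\,ds$. Using (8) and (7), and then (9) and (10), we obtain for $t\in[0,S]$

$$\begin{aligned}J_j(t)&\le(\eta+1)\int_0^t\!\!\int_M\Bigl(\frac{m-1}{\eta}|y|\,\Delta\varphi_j+K|y|\,\varphi_j\Bigr)\,d\mu\,ds\\&\le C\int_0^tJ_j(s)\,ds+CS\int_ME_j^{\eta+1}\,d\mu.\end{aligned}$$

By Grönwall's inequality and Lemma 1.2,

$$J_j(t)\le CSe^{CS}\int_ME_j^{\eta+1}\,d\mu\longrightarrow0\quad\text{as }j\to\infty.$$

Since $\varphi_j\to1$ pointwise, Fatou's lemma implies $z=0$. As $S$ was arbitrary, $u=\tilde u$ in $(M\setminus N)\times[0,\min\{T,\tilde T\}[$.

Suppose that $\tilde T<T$, and let $B$ be a ball with closure in $M\setminus N$. The function $u$ has a positive minimum on $\overline B\times[0,\tilde T]$, and this minimum bounds $\tilde u$ from below in $B\times[0,\tilde T[$. Lemma 2.2 (c) with $V=0$ then gives $\tilde T=\infty$, a contradiction. Hence $T\le\tilde T$.

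Finally, for each $t<T$ the metric $g(t)$ extends smoothly to $M$. A short curve running into $N$ along a normal direction has finite $g(t)$-length, so $g(t)$ is incomplete. □

# A. Appendix

We collect the standard parabolic facts used above. None of them involves $N$.

**Lemma A.1.** *Let $(M,g_0)$ be closed and let $V\in\mathrm C^\infty(M)$.*

(a) *Problem (5) has a unique smooth, positive solution $u$ on a maximal interval $[0,T[$, where $0<T\le\infty$.*

(b) *Let $\Omega'\Subset\Omega\subset M$ be open, let $S\le T$ be finite, and suppose that $\Lambda^{-1}\le u\le\Lambda$ in $\Omega\times[0,S[$. Then each derivative of $u$ is bounded in $\Omega'\times[0,S[$ by a constant depending only on its order and on $g_0$, $\Omega$, $\Omega'$, $S$, $\Lambda$ and $V|_\Omega$.*

(c) *If $T<\infty$, then $u$ does not stay between two positive constants in $M\times[0,T[$.*

*Proof.* In terms of $U=u^\eta$, the equation reads

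$$\partial_tU=U^{-\frac1\eta}\bigl((m-1)\Delta U+\eta(V-\mathrm R_{g_0})U\bigr). \tag{11}$$

It is quasilinear and strictly parabolic for $U>0$. Statement (a) is the short-time existence and uniqueness theorem for such equations on closed manifolds [13, Chapter 15, §§7–8].

For (b), note that $Z=u^{\eta+1}$ solves

$$\partial_tZ=(m-1)\operatorname{div}\bigl(u^{-1}\nabla Z\bigr)+(\eta+1)(V-\mathrm R_{g_0})\,u^{-1}Z,\qquad Z(\cdot,0)=1.$$

We regard this as a linear, uniformly parabolic equation with bounded coefficients in $\Omega\times[0,S[$. The De Giorgi–Nash–Moser estimate [8, Theorem III.10.1] bounds a Hölder norm of $Z$, locally in $\Omega$ and up to $t=0$. The coefficients of (11) are then controlled in a Hölder norm. The local Schauder estimate [8, Theorem IV.10.1], applied to (11) and successively to its derivatives, proves (b).

If $T<\infty$ and $u$ stayed between two positive constants, then (b) with $\Omega'=\Omega=M$ would extend $u$ smoothly to $M\times[0,T]$. Short-time existence from the positive initial datum $u(\cdot,T)$ would contradict the maximality of $T$. This proves (c). □
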